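# Counting square-tiled surfaces with one Riemann sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the asymptotic formula, due to Arana-Herrera and to Delecroix, Goujard, Zograf and Zorich, for the number of square-tiled surfaces with prescribed horizontal and vertical multicurves. We show that this number is exactly a Riemann sum of one bounded, compactly supported function on the space of measured laminations. Mirzakhani's equidistribution theorem then applies directly. The proof needs no Hubbard–Masur theorem, period coordinates, escape-of-mass estimate, ribbon graph count or geodesic currents.

## 1. Introduction

### The theorem

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, and let $\mathrm{Mod}$ be its mapping class group. Put
$$N=3g-3+n\ge 1,\qquad d=2N,\qquad \kappa=2^{2g-3+n}.$$
A *curve* is an isotopy class of essential, non-peripheral simple closed curves. A *multicurve* is a nonzero sum of disjoint curves with positive integer weights. Multicurves form a subset $\mathcal{ML}_{\mathbb Z}$ of the space $\mathcal{ML}$ of compactly supported measured laminations. The *Thurston measure* is
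$$\mu=\lim_{L\to\infty}L^{-d}\sum_{\beta\in\mathcal{ML}_{\mathbb Z}}\delta_{\beta/L}.$$

Mirzakhani's constants [M] are the following positive, finite integrals over moduli space:
$$c(\gamma)=\lim_{L\to\infty}L^{-d}\int_{\mathcal M}\#\{\beta\in\mathrm{Mod}\cdot\gamma:\ell_X(\beta)\le L\}\,dX,\qquad b_{g,n}=\int_{\mathcal M}\mu\{\ell_X\le1\}\,dX.$$
As in [A1], $dX$ is the orbifold Weil–Petersson measure. That is, for $f\ge0$ on Teichmüller space $\mathcal T$,
$$\int_{\mathcal M}\sum_{\phi\in\mathrm{Mod}}f(\phi X)\,dX=\int_{\mathcal T}f\,d\mathrm{vol}_{WP}.\tag{1}$$

A *square-tiled surface* is a closed connected surface of genus $g$ glued from unit squares by translations and half-turns. It has $n$ marked vertices, regarded as punctures, which include all vertices of angle $\pi$. The horizontal midlines of the squares form its *horizontal multicurve*, so a cylinder of height $h$ contributes its core with weight $h$. The *vertical multicurve* is defined likewise. Punctures may be labelled or not, provided the same choice is made for $\mathrm{Mod}$.

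Let $s(\alpha,\gamma,L)$ count the square-tiled surfaces with at most $L$ squares, horizontal multicurve of the topological type of $\alpha$, and vertical multicurve of the type of $\gamma$. Each surface has weight $1/|\mathrm{Aut}|$. A star in place of a multicurve means that its type is unrestricted.

**Theorem** ([A1, Theorems 1.1 and 1.2]). *For all multicurves $\alpha$ and $\gamma$,*
$$\lim_{L\to\infty}\frac{s(\alpha,\gamma,L)}{L^{6g-6+2n}}=\frac{c(\alpha)\,c(\gamma)}{2^{2g-3+n}\,b_{g,n}},\qquad \lim_{L\to\infty}\frac{s(\alpha,*,L)}{L^{6g-6+2n}}=\frac{c(\alpha)}{2^{2g-3+n}}.$$

### Previous proofs

Delecroix, Goujard, Zograf and Zorich [DGZZ1] prove the second formula by expressing both sides through intersection numbers of $\psi$-classes, using theorems of Kontsevich and Mirzakhani. The first formula then needs their non-correlation theorem [DGZZ2].

Arana-Herrera [A1] starts from Mirzakhani's equidistribution theorem. He uses the Hubbard–Masur theorem to form a quotient of an open subset of $\mathcal{ML}$ by $\mathrm{Stab}(\alpha)$, and pushes the counting measures down to it. The region to be measured is not compact, so he transfers the measures to the moduli space of quadratic differentials and rules out escape of mass in period coordinates.

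Erlandsson and Souto treat curve counting and square-tiled surfaces in their book [ES1], using geodesic currents. In their framework, as summarized in [ES2, §2], the constants are Thurston volumes in a Dirichlet domain for $\mathrm{Stab}(\alpha)$. The domain is built from a proper discontinuity theorem of Erlandsson and Mondello [EM] and a suitably generic filling multicurve.

Arana-Herrera [A2] later obtained a power-saving error term, in every component of every stratum. That proof builds a fundamental domain from cylinder diagrams and train tracks. It uses the Hubbard–Masur theorem and exponential mixing.

### What is new

The contribution is a simpler proof of the same theorem. It rests on an exact formula (Proposition 3): for every $L>0$,
$$s(\alpha,\gamma,L)=\sum_{\beta\in\mathrm{Mod}\cdot\gamma}F_\alpha(\beta/L),$$
where $F_\alpha:\mathcal{ML}\to[0,1]$ has compact support and is continuous almost everywhere.

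To obtain it we construct neither a quotient space nor a fundamental domain for $\mathrm{Stab}(\alpha)$. We take a compact set in which every surface is represented *at least* once, and divide by the multiplicity. Non-filling pairs have infinite multiplicity and drop out. The weights $1/|\mathrm{Aut}|$ appear automatically, so the surfaces with hyperelliptic symmetry need no separate treatment. Since the support is compact, no mass can escape.

Every result we quote is a textbook fact, except Mirzakhani's equidistribution theorem, which is also the starting point of [A1]. We use no result proved in the works described above.

Several ideas are borrowed. Lemma 1 is Thurston's classical construction [T1]. Lemma 2 is a topological counterpart of the finiteness of cylinder diagrams used in [A1, A2]. The limiting argument in Proposition 3 is the usual one for proper discontinuity; compare [EM]. Finding the constant from symmetry and a pants decomposition is Arana-Herrera's idea [A1].

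## 2. Quoted facts

Fix a complete hyperbolic metric of finite area on $S$, with length function $\ell$. Write $i$ for the geometric intersection number.

**(A) Equidistribution** [M, Theorem 1.3]. For every multicurve $\gamma$ and every $f\in C_c(\mathcal{ML})$,
$$L^{-d}\sum_{\beta\in\mathrm{Mod}\cdot\gamma}f(\beta/L)\longrightarrow\frac{c(\gamma)}{b_{g,n}}\int f\,d\mu.$$
The same sum over all of $\mathcal{ML}_{\mathbb Z}$ tends to $\int f\,d\mu$, by definition. By the portmanteau theorem, both limits hold for every bounded, compactly supported Borel function that is continuous $\mu$-almost everywhere.

**(B) Coordinates.** Let $\alpha_1,\dots,\alpha_N$ be a pants decomposition.

*Fenchel–Nielsen coordinates* $(\ell_j,\tau_j)$ identify $\mathcal T$ with $(\mathbb R_{>0}\times\mathbb R)^N$, and $\mathrm{vol}_{WP}$ with Lebesgue measure [W]. The Dehn twist about $\alpha_j$ acts by $\tau_j\mapsto\tau_j+\ell_j$.

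*Dehn–Thurston coordinates* $(m_j,t_j)$, where $m_j=i(\alpha_j,\cdot)$, give a homogeneous homeomorphism from $\mathcal{ML}$ to $(\mathbb R_{\ge0}\times\mathbb R)^N$, with $(0,t)$ and $(0,-t)$ identified in each factor [PH, §§1.2, 3.1]. The Dehn twist about $\alpha_j$ acts by $t_j\mapsto t_j+m_j$. Multicurves are the nonzero integer points for which the $m_j$ around each pair of pants have even sum.

These parity conditions say that $m$ is a cycle mod 2 in the dual graph of the decomposition. That graph is connected and has $2g-2+n$ vertices, so the conditions have rank $2g-3+n$. They therefore define a lattice $\Lambda\subset\mathbb Z^{d}$ of index $\kappa$, and $\mu=\mathrm{Leb}/\kappa$.

In particular $\{m_1=0\}$ is null. There are countably many curves, each belonging to a pants decomposition, so *almost every lamination intersects every curve*.

**(C) Laminations** [PH; T2, Chapters 8–9]. The functions $\ell$ and $i$ are continuous and homogeneous, and $\{\ell\le1\}$ is compact. A lamination $\lambda$ that intersects every curve is minimal, and its complementary regions are ideal polygons with at most one puncture. Hence any $\nu\neq0$ with $i(\lambda,\nu)=0$ has the same support as $\lambda$, and so also intersects every curve.

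**(D) Curves** [FM, Chapters 1–3]. Transverse curves without bigons are in minimal position. The minimal position of two multicurves with no common component is unique up to ambient isotopy [FM, Lemma 2.9].

Two multicurves *fill* if every curve intersects at least one of them. Equivalently, in minimal position they cut $S$ into discs with at most one puncture.

Some finite set of curves has finite common stabilizer in $\mathrm{Mod}$. The twists about the curves of a pants decomposition generate a subgroup $\mathbb Z^N$ of finite index in its stabilizer.

## 3. Proof of the theorem

### Step 1. Filling pairs

**Lemma 1.** *Taking midlines gives a bijection from isomorphism classes of square-tiled surfaces to $\mathrm{Mod}$-orbits of filling pairs $(\alpha,\beta)$. The number of squares is $i(\alpha,\beta)$, and the automorphism group is $\mathrm{Stab}(\alpha)\cap\mathrm{Stab}(\beta)$.*

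*Proof.* Put a filling pair in minimal position, drawing a component of weight $a$ as $a$ parallel copies. The dual cell decomposition has one square for each crossing and one vertex for each complementary disc, placed at the puncture if there is one. Declare $\alpha$ horizontal. A disc with $2p$ sides gives a vertex of angle $p\pi$, and every two-sided disc is punctured. So this is a square-tiled surface with midlines $\alpha$ and $\beta$.

Conversely, on a square-tiled surface only punctures carry positive curvature, at most $\pi$ each. Gauss–Bonnet gives three consequences:

- A disc bounded by a midline contains at least two punctures.
- A disc bounded by one horizontal and one vertical arc contains a puncture.
- An unpunctured annulus between two midlines is a flat cylinder.

Thus the midlines are essential, they are in minimal position, and isotopic ones are parallel copies. They fill, since their complement consists of discs around the vertices. By uniqueness of minimal position, the two constructions are mutually inverse.

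By the same uniqueness, a mapping class fixing $\alpha$ and $\beta$ has a representative preserving their drawing, so it is represented by an automorphism of the tiling. Distinct automorphisms are not isotopic, because they are isometries of the uniformizing hyperbolic metric. ∎

Fix $\alpha=\sum_{j=1}^k a_j\alpha_j$. Let $G=\mathrm{Stab}(\alpha)$, and let $G_\beta$ be the stabilizer of $\beta$ in $G$. Lemma 1 gives
$$s(\alpha,\gamma,L)=\sum_{G\cdot\beta}\frac1{|G_\beta|}.\tag{2}$$
The sum is over the $G$-orbits of those $\beta\in\mathrm{Mod}\cdot\gamma$ that fill with $\alpha$ and satisfy $i(\alpha,\beta)\le L$. For $s(\alpha,*,L)$, replace $\mathrm{Mod}\cdot\gamma$ by $\mathcal{ML}_{\mathbb Z}$. Exchanging the two members of a pair gives
$$s(\alpha,\gamma,L)=s(\gamma,\alpha,L).\tag{3}$$

### Step 2. Untwisting

**Lemma 2.** *There is $C>0$, independent of the weights $a_j$, such that for every multicurve $\beta$ that fills with $\alpha$, some $\phi\in G$ satisfies $\ell(\phi\beta)\le C\,i(\alpha,\beta)$.*

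*Proof.* Choose disjoint annuli $A_j\cong(\mathbb R/\mathbb Z)\times[0,1]$ around the $\alpha_j$, and let $Y$ be the complement of their interiors. Draw $\beta$ in minimal position, with parallel copies as above. Every component of $\beta$ crosses $\alpha$. So $\beta$ consists of $m$ essential arcs in $Y$ and $m$ arcs across the annuli, where
$$m=\sum_j i(\alpha_j,\beta)\le i(\alpha,\beta).$$
It suffices to make each arc uniformly short.

*The arcs in $Y$.* Keep one arc from each parallel family. This leaves at most $3|\chi(S)|$ arcs, which cut $Y$ into polygons with at most one puncture. There are only finitely many gluing patterns for such polygons. Hence only finitely many arc systems occur, up to orientation-preserving homeomorphisms of $Y$ that preserve each boundary circle and each puncture. Fix a smooth model of each.

One of these homeomorphisms then carries all arcs of $\beta\cap Y$ to close parallel copies of model arcs, of length at most a constant $C_1$. It extends over the annuli to an element of $G$, which we apply to $\beta$.

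*The arcs in $A_j$.* Lift such an arc to $\mathbb R\times[0,1]$, running from $(x,0)$ to $(x',1)$, and call $x'-x$ its displacement. The displacements of disjoint arcs differ by less than 1. The Dehn twist supported in $A_j$ lies in $G$ and adds 1 to every displacement. After a power of this twist, all displacements lie in $(-2,2)$. Each arc is then homotopic, with fixed endpoints, to an arc of length at most a constant $C_2$.

The resulting image of $\beta$ has length at most $(C_1+C_2)\,m$. ∎

### Step 3. The exact formula

Consider the compact set
$$K=\{\lambda\in\mathcal{ML}:\ i(\alpha,\lambda)\le1,\ \ell(\lambda)\le C\}.$$
With the convention $1/\infty=0$, define a Borel function $F_\alpha:\mathcal{ML}\to[0,1]$ by
$$F_\alpha(\lambda)=\frac{1}{\#\{\phi\in G:\phi\lambda\in K\}}\quad\text{for }\lambda\in K,\qquad F_\alpha(\lambda)=0\quad\text{for }\lambda\notin K.$$

**Proposition 3.** *The function $F_\alpha$ is continuous $\mu$-almost everywhere, and for every $L>0$,*
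$$s(\alpha,\gamma,L)=\sum_{\beta\in\mathrm{Mod}\cdot\gamma}F_\alpha(\beta/L),\qquad s(\alpha,*,L)=\sum_{\beta\in\mathcal{ML}_{\mathbb Z}}F_\alpha(\beta/L).$$

*Proof of the identities.* We compute the contribution of one orbit $G\cdot\beta$ to the right-hand side.

- If $i(\alpha,\beta)>L$, the orbit misses $LK$ and contributes 0.
- If $\beta$ does not fill with $\alpha$, then $G_\beta$ contains the twist about a curve disjoint from both. So $G_\beta$ is infinite, and the orbit contributes 0.
- Otherwise, let $p$ be the number of points of the orbit in $LK$. Then $p\ge1$ by Lemma 2, and $p<\infty$ by compactness. Each of these points contributes $1/(p\,|G_\beta|)$, so the orbit contributes $1/|G_\beta|$.

This agrees with (2).

*Proof of continuity.* For $0<\rho<1$, the set $\rho K$ lies in the interior of $K$ and has measure $\rho^d\mu(K)$. Hence $\partial K$ is null. Since $\mu$ is $\mathrm{Mod}$-invariant, $G\cdot\partial K$ is null too. So almost every $\lambda$ avoids $G\cdot\partial K$ and intersects every curve. Fix such a $\lambda$.

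Each function $\mathbf 1_K\circ\phi$, for $\phi\in G$, is constant near $\lambda$. It therefore suffices to find a neighbourhood $W$ of $\lambda$ such that $\phi W$ meets $K$ for only finitely many $\phi\in G$.

If there is none, there are distinct $\phi_r\in G$ and laminations $\lambda_r\to\lambda$ with $\phi_r\lambda_r\in K$. Some finite set of curves has finite common stabilizer. So for one of these curves $\eta$, the sequence $\eta_r=\phi_r^{-1}\eta$ takes infinitely many values. Along a subsequence, $\ell(\eta_r)\to\infty$ and $\eta_r/\ell(\eta_r)\to\nu\ne0$. The numbers
$$i(\alpha,\eta_r)=i(\alpha,\eta)\qquad\text{and}\qquad i(\lambda_r,\eta_r)=i(\phi_r\lambda_r,\eta)\le\max_K i(\cdot,\eta)$$
are bounded. Dividing by $\ell(\eta_r)$ gives $i(\alpha,\nu)=i(\lambda,\nu)=0$, which contradicts (C). ∎

Put $v(\alpha)=\int F_\alpha\,d\mu$. Proposition 3 and (A) give
$$\frac{s(\alpha,*,L)}{L^d}\longrightarrow v(\alpha),\qquad \frac{s(\alpha,\gamma,L)}{L^d}\longrightarrow\frac{v(\alpha)\,c(\gamma)}{b_{g,n}}.\tag{4}$$

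### Step 4. The constant

Let $P$ be a pants decomposition with all weights 1. By (3) and (4),
$$v(\alpha)\,c(P)=v(P)\,c(\alpha).\tag{5}$$
Let $\Gamma\cong\mathbb Z^N$ be the twist group of $P$, and let $I=[\mathrm{Stab}(P):\Gamma]$. We compute both $c(P)$ and $v(P)$ from the polytope
$$\Delta=\Big\{(x_j,y_j)_{j=1}^N:\ 0\le y_j<x_j,\ \sum_jx_j\le1\Big\}.$$

In Fenchel–Nielsen coordinates, $L\Delta$ contains exactly one point of each $\Gamma$-orbit in $\{X:\ell_X(P)\le L\}$, and $\Gamma$ acts freely. The map $\Gamma\phi\mapsto\phi^{-1}P$ is $I$-to-one onto $\mathrm{Mod}\cdot P$. Therefore
$$\sum_{\phi\in\mathrm{Mod}}\mathbf 1_{L\Delta}(\phi X)=I\cdot\#\{P'\in\mathrm{Mod}\cdot P:\ell_X(P')\le L\}.$$
Integrating by (1) gives $I\,c(P)=\mathrm{Leb}(\Delta)>0$.

In Dehn–Thurston coordinates, $\beta$ fills with $P$ exactly when every $m_j$ is positive. The group $\Gamma$ acts freely on these multicurves, and $\Lambda\cap L\Delta$ contains exactly one point of each $\Gamma$-orbit with $i(P,\beta)\le L$. By freeness, the $\mathrm{Stab}(P)$-orbit of $\beta$ splits into $I/|\mathrm{Stab}(P)_\beta|$ orbits of $\Gamma$. So (2) gives
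$$I\,s(P,*,L)=\#(\Lambda\cap L\Delta).$$
Since $\Lambda$ has index $\kappa$, we get $I\,v(P)=\mathrm{Leb}(\Delta)/\kappa$.

Hence $v(P)=c(P)/\kappa$. By (5), $v(\alpha)=c(\alpha)/\kappa$ for every $\alpha$. Substituting in (4) proves the theorem. ∎

## 4. The Masur–Veech volume

The remaining main results of [A1], Theorem 1.3 and Corollary 1.4, are deduced there using the non-correlation theorem of [DGZZ2]. Lemma 2 makes that input unnecessary.

**Corollary.** *The limit $m_{g,n}=\lim_{L\to\infty} L^{-d}s(*,*,L)$ exists and equals $b_{g,n}/\kappa$. Consequently*
$$L^{-d}s(\alpha,\gamma,L)\longrightarrow \frac{c(\alpha)\,c(\gamma)}{\kappa^2\,m_{g,n}}.$$

*Proof.* Up to $\mathrm{Mod}$, a multicurve has finitely many possible supports $\{\alpha_1,\dots,\alpha_k\}$. Fix one, extend it to a pants decomposition, and let $\alpha=\sum a_j\alpha_j$.

By Lemma 2, every orbit counted by $s(\alpha,*,L)$ has a representative whose Dehn–Thurston coordinates are $O(L)$, uniformly in the weights. Twisting about $\alpha_1,\dots,\alpha_k$ arranges $0\le t_j<m_j\le L/a_j$ for $j\le k$, without changing the other coordinates. Thus, for $L\ge1$ and a uniform constant $C'$,
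$$L^{-d}s(\alpha,P,L)\le L^{-d}s(\alpha,*,L)\le C'\prod_{j=1}^k a_j^{-2}.$$
This bound is summable over the weights. After dividing by $L^d$, we may therefore pass to the limit term by term in the sums over topological types
$$s(P,*,L)=\sum_{[\alpha]}s(\alpha,P,L),\qquad s(*,*,L)=\sum_{[\alpha]}s(\alpha,*,L).$$
By the theorem, the first sum gives $\sum_{[\alpha]}c(\alpha)=b_{g,n}$. The second then gives $m_{g,n}=b_{g,n}/\kappa$. ∎
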